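\documentclass[oneside,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb,euscript}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\A}{\EuScript{A}}
\newcommand{\D}{\EuScript{D}}
\newcommand{\T}{\EuScript{T}}
\newcommand{\Pure}{\EuScript{P}}
\newcommand{\Sp}{\EuScript{S}p}
\newcommand{\SpC}{\Sp_{\mathbb{C}}}
\newcommand{\Syn}{\EuScript{S}yn_{\MU}}
\newcommand{\Sh}{Sh_{\Sigma}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\HZ}{H\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_{p}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Be}{\mathit{Re}}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Tot}{Tot}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
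\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{construction}[thm]{Construction}
\numberwithin{equation}{section}
\calclayout

\begin{document}
\title{The motivic--synthetic comparison as a Whitehead theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pstr\k{a}gowski proved that cellular motivic spectra over $\mathbb{C}$ and even synthetic spectra based on $\MU$ become equivalent after completion at any prime. We give a short proof of this theorem.

The unit of the comparison adjunction maps the motivic sphere to the synthetic one. We show that it is an isomorphism on mod $p$ motivic homology and that its target has no homotopy in negative stems. The convergence of the motivic Adams spectral sequence then reduces the comparison to a Whitehead theorem.
\end{abstract}

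\maketitle
\tableofcontents

\section{Introduction}

A cellular motivic spectrum over $\mathbb{C}$ is assembled from spheres $S^{t,w}$ of stem $t$ and weight $w$, and Betti realization
\[
\Be \colon \SpC \rightarrow \Sp, \qquad S^{t,w} \mapsto S^{t},
\]
forgets the weight. At a prime, what is forgotten can be recovered from complex bordism. By a theorem of Pstr\k{a}gowski \cite[Theorem 1.4]{Pst}, realization lifts to a functor into even synthetic spectra, and the lift is an equivalence after $p$-completion.

The proofs known to us compare the two sides through their Adams--Novikov resolutions. The point of this paper is that it is enough to compare the mod $p$ cohomology of a point. The passage from there to the sphere is the induction on cells which shows that a bounded below spectrum without homology is zero.

\subsection{Statement of results}

Synthetic spectra based on $\MU$ are the product-preserving sheaves of spectra on finite spectra with projective $\MU$-homology, the covers being the $\MU_{*}$-surjections. Each such finite spectrum $P$ represents a synthetic spectrum $\nu P$. Those with $\MU_{*}P$ in even degrees generate a localizing subcategory $\Syn^{ev}$. We prove the following.

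\begin{thm}[Pstr\k{a}gowski; \ref{thm:main}]
\label{thm:intro}
There is an adjunction
\[
\Theta^{*} \dashv \Theta_{*} \colon \SpC \rightleftarrows \Syn^{ev}
\]
with symmetric monoidal left adjoint which, for every prime $p$, induces a symmetric monoidal adjoint equivalence $(\SpC)^{\wedge}_{p} \simeq (\Syn^{ev})^{\wedge}_{p}$.
\end{thm}

The functor $\Theta^{*}$ is determined by the formula $\Theta^{*}M = \nu \Be M$ for $M$ a finite extension of spheres $S^{2n,n}$. Write $\one = S^{0,0}$, put $R = \Theta_{*}\Theta^{*}\one$ and let $u \colon \one \rightarrow R$ be the unit. Theorem \ref{thm:intro} amounts to the vanishing of $V = \cofib(u)/p$, and we deduce this from two properties of $R$.

\begin{prop}[\ref{prop:homology}, \ref{prop:connective}]
\label{prop:intro}
The map $\HZ/p \otimes u$ is an equivalence, and $\pi_{t,w}R = 0$ for $t < 0$.
\end{prop}

The first property says that $V$ has no motivic homology. Since $\one/p$ is local for motivic homology, $V$ splits off $R/p$. By the second property, $V$ then has no homotopy in negative stems. A motivic spectrum with these two features is zero.

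\subsection{Relation to earlier work}

The original proof \cite{Pst} presents both sides as sheaves. It compares the two sites with comodules, using a theory of envelopes, to obtain a covering lifting property. It then compares mapping spectra using a theorem of Gheorghe and Isaksen \cite{GI}, which it derives from the motivic Adams--Novikov spectral sequence, the cofibre of $\tau$ and Levine's full faithfulness theorem \cite{Lev}. The equivariant generalization of Allen and Piessevaux \cite{AP} reduces to that comparison of mapping spectra.

A second approach is due to Gheorghe, Isaksen, Krause and Ricka \cite{GIKR}, who work at $p=2$. They identify the cellular category with modules over the filtered ring $\Tot(\tau_{\geq 2\star}\MU^{\otimes \bullet+1})$ by matching cosimplicial resolutions of the two spheres. Relating these modules to synthetic spectra is a further step. For developments of this approach, see \cite{BHS, Gre, BBX}.

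Our proof uses no comodules, envelopes, filtered rings or Adams--Novikov resolutions, and it does not use the theorems of Gheorghe--Isaksen or Levine. It does not construct $\tau$ on the sphere or compute $\MGL_{*,*}$ beyond a vanishing range. It does rest on deep theorems of motivic homotopy theory, notably those of Hopkins--Morel--Hoyois and Hu--Kriz--Ormsby, as the original does. These are stated in \S\ref{sec:inputs}, and all of them predate synthetic spectra. No result of \cite{Pst} is assumed. The theorems there about a general Adams-type homology theory are neither needed nor reproved.

Several of our ingredients are borrowed. The statements of \S\ref{sec:cat} and \S\ref{sec:syn} are essentially in \cite{Pst}. The proof of Lemma \ref{lem:exact} and the form of the universal property follow Nielsen and Winges \cite{NW}. The presentation of motivic spectra as sheaves in \S\ref{sec:pure} goes back to \cite[\S7.3]{Pst}. We use the version with pure objects due to Haine and Pstr\k{a}gowski \cite{HP}, which builds on \cite{BKWX} and whose cellular form is in \cite{AP}. Testing the unit of an adjunction on motivic cohomology, by means of the projection formula and Adams convergence, is a device used by Bachmann and {\O}stv{\ae}r to compare base schemes \cite[Proposition 3.1]{BO}. What we believe to be new is the argument of \S\ref{sec:model}, which makes this device work for the synthetic sphere.

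\subsection{Organization of the paper}

In \S\ref{sec:cat} we prove what we need about spherical sheaves, and in \S\ref{sec:syn} we specialize to synthetic spectra. In \S\ref{sec:comparison} we state the motivic inputs, construct $\Theta^{*}$ and prove Theorem \ref{thm:intro}. A reader who knows the construction of $\Theta^{*}$ can read \S\ref{sec:inputs} and then go to \S\ref{sec:model}.

\subsection{Notation and conventions}

Presheaves take values in spectra, $\map$ is the mapping spectrum and $DX$ is the dual of $X$. A \emph{tensor $\infty$-category} is a stable, presentably symmetric monoidal one, and a \emph{tensor functor} is a cocontinuous symmetric monoidal one. A map $f$ is a \emph{$p$-equivalence} if $f/p$ is an equivalence, and an object is \emph{$p$-complete} if it is local for such maps.

\section{Category theory}
\label{sec:cat}

In this section we characterize spherical sheaves by an exactness condition and deduce their universal property. The results will be applied to one site of spectra and to one of motivic spectra.

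\subsection{Spherical sheaves}

\begin{defin}
A \emph{site in} a tensor $\infty$-category $\T$ is an essentially small full subcategory $\A$ of compact objects, closed under finite sums and finite tensor products, together with a class of maps called \emph{covers}. The covers contain the equivalences and are stable under composition, tensoring with objects of $\A$, and base change along maps of $\A$. Here pullbacks are formed in $\T$ and are required to lie in $\A$.

A fibre sequence $F \rightarrow Q \rightarrow P$ is \emph{exact} if $Q \rightarrow P$ is a cover. A functor from $\A$ or $\A^{op}$ to a stable $\infty$-category is \emph{exact} if it is additive and takes exact sequences to fibre sequences.
\end{defin}

The covers generate a Grothendieck topology. A presheaf $X$ is a sheaf precisely when $X(P) \simeq \Tot X(Q_{\bullet})$ for the \v{C}ech nerve $Q_{\bullet}$ of every cover $Q \rightarrow P$ \cite[Appendix C]{Hoy14}. As on any site, the sheafification functor $L$ is exact for the standard $t$-structures \cite[\S1.3.2]{SAG}, which gives:
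\begin{enumerate}
\item[(L1)] if $\pi_{j}X(P) = 0$ for all $P$ and all $j \geq 0$, then the same holds for $LX$;
\item[(L2)] if, in addition, every element of every $\pi_{j}X(P)$ vanishes on some cover of $P$, then $LX = 0$.
\end{enumerate}
A presheaf is \emph{spherical} if it takes finite sums to products. We write $\Sh(\A)$ for the $\infty$-category of spherical sheaves.

\begin{lemma}
\label{lem:spherical}
If $X$ is spherical, then so is $LX$.
\end{lemma}

\begin{proof}
Let $\delta(P) = P \oplus P$. A presheaf $X$ is spherical if and only if the natural map $c_{X} \colon \delta^{*}X \rightarrow X \times X$ is an equivalence, because any pair $(P,Q)$ is a retract of $(P \oplus Q, P \oplus Q)$. The functor $\delta$ preserves covers and their \v{C}ech nerves, so $\delta^{*}$ preserves sheaves. Since $\delta$ is adjoint to itself, so is $\delta^{*}$, and hence $\delta^{*}$ also preserves $L$-equivalences. Therefore $c_{LX}$ is the sheafification of $c_{X}$.
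\end{proof}

For $X \in \T$, define spherical presheaves
\[
YX = \map(-,X), \qquad yX = \tau_{\geq 0}YX, \qquad \nu X = LyX.
\]
The Yoneda lemma for additive $\infty$-categories gives $\map(yP, X) \simeq X(P)$ for $P \in \A$ and any spherical presheaf $X$ \cite[\S C.1.5]{SAG}.

\begin{lemma}
\label{lem:exact}
A spherical presheaf is a sheaf if and only if it is exact.
\end{lemma}

\begin{proof}
Let $F \rightarrow Q \rightarrow P$ be exact and put $I = \cofib(yF \rightarrow yQ)$. The \v{C}ech nerve of $yQ \rightarrow I$ maps to the \v{C}ech nerve $YQ_{\bullet}$ of $YQ \rightarrow YP$. In degree $n$ this map is $yQ \oplus (yF)^{n} \rightarrow YQ \oplus (YF)^{n}$, which is a connective cover. So the first nerve is $yQ_{\bullet}$. In a stable $\infty$-category the \v{C}ech nerve of any map realizes to its target, whence $|yQ_{\bullet}| \simeq I$. For spherical $X$ we obtain, compatibly with the maps from $X(P)$,
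\[
\Tot X(Q_{\bullet}) \simeq \map(I,X) \simeq \fib(X(Q) \rightarrow X(F)). \qedhere
\]
\end{proof}

\subsection{The universal property}

\begin{prop}
\label{prop:universal}
Colimits in $\Sh(\A)$ are computed sectionwise, and the objects $\nu P$ for $P \in \A$ are compact generators, with $\map(\nu P, X) \simeq X(P)$. Under Day convolution, $\nu \colon \A \rightarrow \Sh(\A)$ is the universal exact symmetric monoidal functor from $\A$ to a tensor $\infty$-category.
\end{prop}

\begin{proof}
Exact presheaves are closed under colimits, so the first sentence follows from the two lemmas. The functor $y$ from $\A$ to spherical presheaves is the universal additive symmetric monoidal functor to a tensor $\infty$-category \cite[4.8.1.10, 4.8.2.18]{HA}. By the two lemmas, $\Sh(\A)$ is the localization of its target at the shifts of the maps $\cofib(yF \rightarrow yQ) \rightarrow yP$ attached to exact sequences. These maps are stable under tensoring with representables, so the localization is symmetric monoidal \cite[2.2.1.9]{HA}. A tensor functor inverts them precisely when its restriction to $\A$ is exact.
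\end{proof}

In particular, the inclusion of $\A$ extends to a tensor functor $\rho \colon \Sh(\A) \rightarrow \T$. Its right adjoint is $Y$, which is cocontinuous because $\A$ consists of compact objects.

\begin{lemma}
\label{lem:nu}
The functor $\nu \colon \T \rightarrow \Sh(\A)$ preserves filtered colimits. The natural map $\nu X \rightarrow YX$ has the following properties.
\begin{enumerate}
\item If $X$ is a filtered colimit of objects of $\A$, then its adjoint $\rho \nu X \rightarrow X$ is an equivalence.
\item On sections, it is an isomorphism on $\pi_{j}$ for $j \geq 0$.
\item It is an equivalence if every map $P \rightarrow \Sigma^{k}X$ with $P \in \A$ and $k > 0$ vanishes on some cover of $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each of $Y$, $\tau_{\geq 0}$ and $L$ preserves filtered colimits, and (1) holds by construction for $X \in \A$. For (2) and (3), apply (L1) and (L2) to the last term of the cofibre sequence $\nu X \rightarrow YX \rightarrow L\tau_{<0}YX$.
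\end{proof}

\section{Synthetic spectra}
\label{sec:syn}

In this section we recall the definition of even synthetic spectra and record the two facts about them that the comparison needs.

Let $\Sp_{\MU}^{fp}$ consist of the finite spectra $P$ with $\MU_{*}P$ finitely generated and projective over $\MU_{*}$. Take as covers the $\MU_{*}$-surjections. By the long exact sequence and the K\"{u}nneth isomorphism, this is a site in $\Sp$. We call $P \in \Sp_{\MU}^{fp}$ \emph{even} if $\MU_{*}P$ is concentrated in even degrees. For parity reasons, a cofibre sequence whose outer terms are even is exact and has even middle term.

\begin{defin}[\cite{Pst}]
Put $\Syn = \Sh(\Sp_{\MU}^{fp})$, and let $\Syn^{ev}$ be the localizing subcategory generated by the $\nu P$ with $P$ even.
\end{defin}

\begin{rem}
In \cite[\S5.2]{Pst}, even synthetic spectra are also described as spherical sheaves on the smaller site of even $P$. Everything below applies word for word to that site, so our proof covers both definitions.
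\end{rem}

\begin{lemma}
\label{lem:generate}
The localizing subcategory $\Syn^{ev}$ is generated by the $\nu S^{2n}$ for $n \in \mathbb{Z}$. In particular, it is a tensor $\infty$-category.
\end{lemma}

\begin{proof}
If $P$ is even, then $H_{*}(P;\mathbb{Z}) \cong \mathbb{Z} \otimes_{\MU_{*}} \MU_{*}P$ is finitely generated, free and even. Hence $P$ has a finite cell structure with only even cells. The cofibre sequences of its cell filtration are exact, so $\nu$ preserves them.
\end{proof}

\begin{notation}
For a synthetic spectrum $Z$ we put
\[
\pi_{t,w}Z = [\Sigma^{t-2w}\nu S^{2w}, Z] = \pi_{t-2w}Z(S^{2w}).
\]
This matches the motivic grading; the same group is called $\pi_{t,2w}Z$ in \cite{Pst}. The functor $\rho \colon \Syn \rightarrow \Sp$ induces maps $\pi_{t,w}Z \rightarrow \pi_{t}\rho Z$.
\end{notation}

\begin{lemma}
\label{lem:synhomotopy}
For $t \geq 2w$, the functor $\rho$ induces isomorphisms $\pi_{t,w}\nu S^{0} \cong \pi_{t}S^{0}$ and $\pi_{t,w}\nu\MU \cong \MU_{t}$. For $t < 2w$, we have $\pi_{t,w}\nu\MU = 0$.
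\end{lemma}

\begin{proof}
Since $\MU$ is a filtered colimit of even finite spectra, the first claim follows from parts (1) and (2) of Lemma \ref{lem:nu}. For $P \in \Sp_{\MU}^{fp}$, the module $\MU^{*}P$ is the $\MU_{*}$-linear dual of $\MU_{*}P$. An exact sequence is split on $\MU$-homology, so it gives a short exact sequence on $\MU$-cohomology. The presheaf $y\MU$ is therefore already exact, and $\nu\MU = y\MU$ has connective sections.
\end{proof}

\section{Comparison with the cellular motivic category}
\label{sec:comparison}

In this section we construct $\Theta^{*}$ and prove that it is an equivalence after $p$-completion.

\subsection{Input from motivic homotopy theory}
\label{sec:inputs}

We write $\SpC$ for the localizing subcategory of motivic spectra over $\mathbb{C}$ generated by the spheres $S^{t,w}$. The spheres are compact, the groups $\pi_{t,w}$ detect equivalences in $\SpC$, and $\Be$ is a tensor functor. Fix a prime $p$. We use the following five published results.

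\begin{enumerate}
\item[(M1)] \emph{Connectivity} (Morel \cite{Mor}; see also \cite[\S2.1]{Hoy15}). We have $\pi_{t,w}\one = 0$ for $t < w$.

\item[(M2)] \emph{Cells of algebraic cobordism} (\cite[\S6]{DI}, \cite[\S3]{Hoy15}). The commutative algebra $\MGL$ realizes to $\MU$. It is the colimit of a sequence $\one = A_{0} \rightarrow A_{1} \rightarrow \cdots$ in which each $A_{i}/\one$ is a finite iterated extension of spheres $S^{2n,n}$ with $n \geq 1$.

\item[(M3)] \emph{The Hopkins--Morel--Hoyois theorem} \cite[Theorem 7.12]{Hoy15}. There are classes $a_{n} \in \pi_{2n,n}\MGL$, $n \geq 1$, realizing to polynomial generators of $\MU_{*}$, such that $\HZ \simeq \varinjlim X_{n}$. Here $X_{0} = \MGL$ and $X_{n} = \cofib(a_{n} \colon \Sigma^{2n,n}X_{n-1} \rightarrow X_{n-1})$, formed in $\MGL$-modules.

\item[(M4)] \emph{Cohomology of a point} (\cite{MVW}, Suslin \cite{Sus}). We have $\pi_{t,w}\HZ = 0$ for $t < 2w$, and $\pi_{*,*}\HZ/p = \Fp[\tau]$ with $\tau$ in bidegree $(0,-1)$. The class $\tau$ is given by a primitive $p$-th root of unity and realizes to a unit of $\Fp$; see for instance the proof of \cite[Lemma 5.11]{RSO}.

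\item[(M5)] \emph{Adams convergence} (Hu--Kriz--Ormsby \cite[Theorem 1]{HKO}). The map from $\one/p$ to its $\HZ/p$-nilpotent completion is an isomorphism on $\pi_{*,*}$.
\end{enumerate}

In (M2), one takes for $A_{i}$ the Thom spectrum of the tautological virtual bundle of rank zero on $Gr(i,2i)$. Each inclusion of $Gr(k,n)$ in $Gr(k,n+1)$ or $Gr(k+1,n+1)$ is the zero section of a vector bundle which is open in the target. The complement is empty or a Grassmannian of positive codimension. The stated cell structure follows by homotopy invariance, purity and induction on $n$.

We use (M5) only through the following consequence.

\begin{lemma}
\label{lem:local}
If $V \in \SpC$ and $\HZ \otimes V = 0$, then $\map(V, \one/p) = 0$.
\end{lemma}

\begin{proof}
As $V$ is cellular, (M5) lets us replace $\one/p$ by its nilpotent completion. This is a limit of finite extensions of $\HZ$-modules, and any map from a shift of $V$ to an $\HZ$-module factors through a shift of $\HZ \otimes V$.
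\end{proof}

\subsection{Two inductions on cells}

We say that $Z \in \SpC$ is \emph{built from} a class of objects if it lies in the closure of that class and $0$ under extensions and filtered colimits. Since spheres are compact, for fixed $X$ and $(t,w)$ we have:
\begin{equation}
\label{eq:cells}
\text{if $\pi_{t,w}(G \otimes X) = 0$ for all $G$ in the class, then $\pi_{t,w}(Z \otimes X) = 0$.}
\end{equation}
In the notation of (M3) we have $X_{n}/X_{n-1} \simeq \Sigma^{2n+1,n}X_{n-1}$. By induction, $C = \cofib(\MGL \rightarrow \HZ)$ is built from the objects $\Sigma^{2n+k,n}\MGL$ with $n,k \geq 1$.

\begin{lemma}
\label{lem:vanishing}
If $t < 2w$, then $\pi_{t,w}\MGL = 0$.
\end{lemma}

\begin{proof}
We induct on $t-w$. If $t < w$, the group vanishes by (M1), (M2) and \eqref{eq:cells}. In general, (M4) shows that it is a quotient of $\pi_{t+1,w}C$. So it suffices to show that $\pi_{t',w'}\MGL = 0$ for $(t',w') = (t+1-2n-k,\, w-n)$ with $n,k \geq 1$. Since $t' < 2w'$ and $t'-w' < t-w$, the inductive hypothesis applies.
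\end{proof}

\begin{lemma}[Whitehead theorem]
\label{lem:whitehead}
Let $V \in \SpC$ satisfy $\HZ \otimes V = 0$ and $\pi_{t,w}V = 0$ for all $t < 0$ and all $w$. Then $V = 0$.
\end{lemma}

\begin{proof}
By (M2) and the description of $C$, the cofibre $\HZ/\one$ is built from spheres $S^{a,b}$ with $a \geq 2$. Suppose that $\pi_{s,*}V = 0$ for all $s < t$. Then \eqref{eq:cells} shows that
\[
\pi_{t,w}V \cong \pi_{t+1,w}((\HZ/\one) \otimes V) = 0
\]
for every $w$. By induction on $t$, all homotopy groups of $V$ vanish.
\end{proof}

\subsection{Motivic spectra as sheaves on pure objects}
\label{sec:pure}

\begin{defin}
A motivic spectrum is \emph{pure} if it is a finite iterated extension of spheres $S^{2n,n}$ with $n \in \mathbb{Z}$. We write $\Pure$ for the full subcategory of pure objects, including $0$. A map in $\Pure$ is a \emph{cover} if its fibre is pure.
\end{defin}

The subcategory $\Pure$ is closed under extensions, tensor products and duals. It is therefore a site in $\SpC$, whose exact sequences are the cofibre sequences with pure terms.

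\begin{prop}
\label{prop:sheaves}
The inclusion of $\Pure$ extends to a tensor equivalence $\Sh(\Pure) \simeq \SpC$. Thus every exact symmetric monoidal functor from $\Pure$ to a tensor $\infty$-category $\D$ extends uniquely to a tensor functor $\SpC \rightarrow \D$.
\end{prop}

\begin{proof}
The right adjoint $Y \colon \SpC \rightarrow \Sh(\Pure)$ is cocontinuous and conservative. So it suffices to show that the unit $\nu M \rightarrow YM$ is an equivalence for each pure $M$. We check the criterion of Lemma \ref{lem:nu}(3).

Let $N$ be pure and $k > 0$. A map $x \colon N \rightarrow \Sigma^{k}M$ is an element of $\pi_{-k,0}(DN \otimes M)$. Since $DN \otimes M$ is pure, Lemma \ref{lem:vanishing} and \eqref{eq:cells} give $\pi_{-k,0}(\MGL \otimes DN \otimes M) = 0$. Hence $x$ maps to zero in $\pi_{-k,0}(A_{i} \otimes DN \otimes M)$ for some $i$. Dually, $x$ vanishes on restriction along $DA_{i} \otimes N \rightarrow N$. This map is a cover, as its fibre $D(A_{i}/\one) \otimes N$ is pure.
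\end{proof}

\begin{construction}
\label{constr:theta}
By the parity observation in \S\ref{sec:syn}, Betti realization takes pure objects to even ones and exact sequences to exact sequences. So $\nu \circ \Be \colon \Pure \rightarrow \Syn^{ev}$ is exact and symmetric monoidal. We let
\[
\Theta^{*} \colon \SpC \rightarrow \Syn^{ev}
\]
be its extension to a tensor functor, and $\Theta_{*}$ the right adjoint. The uniqueness in Proposition \ref{prop:sheaves} gives $\rho\,\Theta^{*} \simeq \Be$. The left adjoint constructed in \cite{Pst} has the same restriction to $\Pure$, so it agrees with ours.
\end{construction}

\subsection{The equivalence after $p$-completion}
\label{sec:model}

We have $\Theta^{*}S^{t,w} \simeq \Sigma^{t-2w}\nu S^{2w}$, so that $\pi_{t,w}\Theta_{*}Z \cong \pi_{t,w}Z$. It follows that $\Theta_{*}$ is cocontinuous and, by Lemma \ref{lem:generate}, conservative.

Put $R = \Theta_{*}\Theta^{*}\one$ and let $u \colon \one \rightarrow R$ be the unit. The projection map $X \otimes R \rightarrow \Theta_{*}\Theta^{*}X$ is an equivalence when $X$ is a sphere, since spheres are invertible. By cocontinuity it is an equivalence for all $X$. It identifies the unit at $X$ with $X \otimes u$. Betti realization on homotopy groups therefore factors as
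\begin{equation}
\label{eq:factor}
\pi_{t,w}X \xrightarrow{\ u\ } \pi_{t,w}(X \otimes R) \cong \pi_{t,w}\Theta^{*}X \xrightarrow{\ \rho\ } \pi_{t}\Be X.
\end{equation}

Let us call $X$ \emph{good} if the map $\rho$ in \eqref{eq:factor} is an isomorphism for $t \geq 2w$ and its source is zero for $t < 2w$. Since $\nu$ preserves filtered colimits, $\Theta^{*}\MGL \simeq \varinjlim \nu \Be A_{i} \simeq \nu\MU$. So $\MGL$ is good by Lemma \ref{lem:synhomotopy}.

\begin{prop}
\label{prop:homology}
The map $\HZ/p \otimes u$ is an equivalence.
\end{prop}

\begin{proof}
Suppose that $X$ is good and that $a \colon \Sigma^{2n,n}X \rightarrow X$ is a map whose realization is injective on homotopy groups. The shift $\Sigma^{2n,n}$ preserves $t-2w$, so the source of $a$ is good as well, and $a \otimes R$ is injective on homotopy groups. The long exact sequences of $a \otimes R$ and $\Be(a)$ thus break into short exact ones, and $\cofib(a)$ is good.

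Goodness is also preserved by filtered colimits. The classes $a_{1}, a_{2}, \ldots$ realize to a regular sequence in $\MU_{*}$ with quotient $\mathbb{Z}$, on which $p$ is injective. By (M3), we find successively that each $X_{n}$, then $\HZ$, and then $\HZ/p$ is good, and that $\pi_{*}\Be(\HZ/p)$ is $\Fp$ in degree zero.

Consequently $\pi_{t,w}(\HZ/p \otimes R)$ is $\Fp$ when $t = 0$ and $w \leq 0$, and is zero otherwise. By (M4), the same is true of $\pi_{t,w}\HZ/p$, and the composite \eqref{eq:factor} is injective for $X = \HZ/p$. So the first map in \eqref{eq:factor} is an isomorphism.
\end{proof}

\begin{prop}
\label{prop:connective}
If $t < 0$, then $\pi_{t,w}R = 0$.
\end{prop}

\begin{proof}
We induct on $2w-t$. If $2w-t \leq 0$, then $\pi_{t,w}R \cong \pi_{t}S^{0} = 0$ by Lemma \ref{lem:synhomotopy}. Otherwise $\pi_{t,w}(\MGL \otimes R) = 0$, because $\MGL$ is good, and so $\pi_{t,w}R$ is a quotient of $\pi_{t+1,w}((\MGL/\one) \otimes R)$. By (M2) and \eqref{eq:cells}, it suffices to show that $\pi_{t',w'}R = 0$ for $(t',w') = (t+1-2n,\, w-n)$ with $n \geq 1$. Since $t' < 0$ and $2w'-t' = 2w-t-1$, the inductive hypothesis applies.
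\end{proof}

\begin{thm}
\label{thm:main}
For every prime $p$, the adjunction $\Theta^{*} \dashv \Theta_{*}$ induces a symmetric monoidal adjoint equivalence $(\SpC)^{\wedge}_{p} \simeq (\Syn^{ev})^{\wedge}_{p}$.
\end{thm}

\begin{proof}
Consider the cofibre sequence
\[
\one/p \xrightarrow{\ u/p\ } R/p \longrightarrow V \longrightarrow \Sigma\one/p.
\]
By Proposition \ref{prop:homology}, $\HZ \otimes V = 0$. The last map is then null by Lemma \ref{lem:local}, so $V$ is a retract of $R/p$. Proposition \ref{prop:connective} gives $\pi_{t,w}V = 0$ for $t < 0$, and Lemma \ref{lem:whitehead} gives $V = 0$.

Thus $u$ is a $p$-equivalence, and so is the unit $X \otimes u$ at every $X$. Since $\Theta_{*}$ is exact and conservative, the triangle identity shows that every counit is a $p$-equivalence too.

Both functors preserve $p$-equivalences, so $\Theta_{*}$ preserves $p$-complete objects. On these it has the left adjoint $X \mapsto (\Theta^{*}X)^{\wedge}_{p}$, which is symmetric monoidal for the completed tensor products. The unit and counit of this adjunction are $p$-equivalences between $p$-complete objects, hence equivalences.
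\end{proof}

\begin{rem}
Combining $\one/p \simeq R/p$ with Lemma \ref{lem:synhomotopy} shows that Betti realization induces an isomorphism $\pi_{t,w}(\one/p) \cong \pi_{t}(S^{0}/p)$ for $t > 2w$. In this range, the theorem of Gheorghe and Isaksen for the mod $p$ sphere is therefore a consequence of the comparison, whereas in \cite{Pst} it is an input.
\end{rem}

\end{document}
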